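\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\left\langle #1\right\rangle_x}

\title{A convergent universal bridge functional for infinitely dilute solutions: Lennard-Jones spheres of all diameters at liquid densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a bridge functional for the Ornstein-Zernike (OZ) equation of a solute at infinite dilution in a Lennard-Jones fluid. It is defined by the statistics of the pure solvent in a window of side $L$ divided into cells of side $a$. It contains no fitted parameters and no solute data. We prove that the resulting closure has exactly one solution and that a damped Picard iteration finds it. In every pure fluid phase, however dense, the radial distribution function and the bridge function converge uniformly to the exact ones as $a\to0$ and $L\to\infty$. For Lennard-Jones spheres, the solvation free energy and the coordination numbers, scaled by the solute volume, converge uniformly over all diameters. We also show that the exact bridge function stays bounded as the diameter grows, so the exponential size law fitted earlier cannot be extended to large solutes.
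\end{abstract}

\section{Introduction}

The integral equation theory of liquids obtains the structure of a solution from the Ornstein-Zernike (OZ) equation and a closure relation. The unknown part of the closure is the bridge functional. The hypernetted-chain (HNC) closure sets it to zero, which distorts both the radial distribution function (RDF) and the solvation free energy.

Sergiievskyi and Frolov \cite{SF} proposed one bridge functional for Lennard-Jones (LJ) solutes of different diameters in an LJ solvent:
\begin{equation}\label{SF}
B(r)=-\exp\big[1.1754\,\sigma_{11}/\sigma_{22}-(30\ {\rm nm}^{-1})(r-r_0)\big],\qquad \beta u_{12}(r_0)=13.8 .
\end{equation}
Here 1 labels the solute and 2 the solvent. The formula was fitted to simulations at one state point and tested for $0.25\le\sigma_{11}/\sigma_{22}\le2$. It lowers the mean error in the height of the first RDF peak from $0.272$ (HNC) to $0.109$.

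More flexible approximations exist. They include semi-empirical closures \cite{DH}, hard-sphere reference functionals \cite{Ros}, and solvation functionals matched to macroscopic properties of the solvent \cite{Gag,BC}. Machine learning has produced accurate bridge functionals \cite{GL,Pan} and finite-range density functionals \cite{Sam,Cheng}. Their accuracy is established by comparison with simulations. Solvability can also be a problem: Panholzer et al.\ \cite{Pan} note that their learned closure is not guaranteed to have a solution, and they leave the conditions for uniqueness open.

The closest rigorous approximations concern two limits. The expansions of the direct correlation function and of the density functional converge at low density \cite{KT,JKT}. The local density approximation holds at any density, but for slowly varying profiles \cite{JLM}. The solvation shell of an atom in a liquid belongs to neither limit. The insertion formula \cite{Widom} and its expansion in solvent correlation functions \cite{MM} are exact, but they depend on the solute potential and do not give a solute-independent closure.

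In this paper we construct solute-independent bridge functionals that always give a unique solution and that converge to the exact answer at liquid densities. To our knowledge, neither of the rigorous approaches above, nor any other closure for a three-dimensional liquid, has been shown to have both properties.

The construction uses several known ideas. The Legendre transform between densities and fields was put on a rigorous basis in \cite{CCL} and was coarse-grained over cells in \cite{Lam}. Occupancy statistics of the pure solvent were applied to solvation in \cite{Hum}. Functionals assembled from finite clusters appear in \cite{Kik,LC}. Averaging over subsystems in order to keep convexity is used for graphical models in \cite{WJW}, and averaging over tilings is used in \cite{JLM}. Our contribution is the closure itself, its unique solvability, and the pointwise and size-uniform error estimates. The work is analytical, and we report no simulations.

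\section{Description of the method}

\subsection{Investigated systems}

\subsubsection{The solvent}

Lengths are measured in units of $\sigma_{22}$ and energies in units of $k_BT$. As in \cite{SF}, the solvent potential $\phi=\beta u_{22}$ is the LJ potential, cut at $r_c$ and shifted to vanish there. We choose $J>0$ with $\phi\ge-J$. The function $e^{-\phi}$ is Lipschitz.

The pure solvent is an infinite-volume Gibbs state $P$ with activity $z$, density $\rho$ and expectation $\E$. It is invariant under rigid motions, and its correlation functions obey the Ruelle bound $\rho^{(n)}\le\xi^n$ for some $\xi$. Such a state exists at every temperature and activity: take the states of \cite{Ruelle} and average over rigid motions. For a configuration $X$, put $b_x=\prod_{x'\in X}e^{-\phi(x-x')}$. The Gibbs property is equivalent to the identity \cite{NZ}
\begin{equation}\label{GNZ}
\E\sum_{x\in X}F(x,X\setminus x)=z\int\E[b_xF(x,X)]\,dx\qquad\text{for all }F\ge0 .
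\end{equation}

We call $P$ a \emph{pure fluid phase} if it is not a mixture of other Gibbs states. Equivalently, every event that is independent of what the configuration is in each bounded region (a tail event) has probability 0 or 1. This holds, for example, whenever the Gibbs state is unique. We use this hypothesis only in Theorem~\ref{T3}.

Whenever we speak of bridge functions, we also make the usual assumption of OZ theory: $h_{22}$ is integrable and $S(k)=1+\rho\hat h_{22}(k)>0$. By Wiener's lemma, the function $c_{22}$ defined by $1-\rho\hat c_{22}=1/S$ is then integrable. The statements about RDFs and free energies do not need this assumption.

\subsubsection{The solutes}

Fix $M\ge2$. A \emph{weight} is a measurable function $w:\mathbb R^3\to[0,M]$ such that $\ln w$ is integrable outside some ball. In particular, $w-1$ is integrable. A \emph{solute} is a potential $v=\beta u_{12}$ for which $w=e^{-v}$ is a weight and $w\le M/2$.

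Thus $M$ limits only the depth of the attraction. Hard bodies, rigid LJ molecules, and LJ spheres with or without a cutoff are all allowed. For the systems of \cite{SF}, $\beta\epsilon_{12}\approx0.26$ and one can take $M=3$.

For a weight $w$ define
\[
\Pi_w=\prod_{x\in X}w(x),\qquad G(w)=\ln\E\Pi_w,\qquad P^w=e^{-G(w)}\Pi_wP,\qquad Y^w(x)=\frac z\rho\,\E_{P^w}b_x .
\]
The Ruelle bound gives $\E\Pi_w^k\le\exp(\xi\|w^k-1\|_1)$ for $k\ge1$. Also $\E\Pi_w>0$, because any ball is empty with positive probability. By \eqref{GNZ}, the density of $P^w$ is $\rho wY^w$, and $Y^1=1$.

The exact solvation free energy, cavity function and RDF of a solute are
\[
\Delta=-G(w),\qquad y=Y^w,\qquad g=wy .
\]
With $h=g-1$ and $\gamma=h-c$, the OZ equation $\hat h=S\hat c$ and the closure relation read
\begin{equation}\label{OZ}
\gamma=\rho\,c_{22}*h,\qquad g=\exp(-v+\gamma+B).
\end{equation}
The exact bridge function is therefore $B=\ln y-\gamma$.

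\subsection{Obtaining the bridge functional from the pure solvent}

A \emph{window} is a cube of side $L=ma\ge1$, divided into $m^3$ cells of side $a\le1/3$. Let $N_j$ be the number of solvent particles in cell $j$, and let
\[
Z(t)=\E\prod_jt_j^{N_j},\qquad Y_j(t)=\frac1{\rho a^3}\frac{\partial\ln Z}{\partial t_j}.
\]
For a vector $\nu$ with nonnegative entries put, with $0\ln0=0$,
\begin{equation}\label{I}
I(\nu)=\max_{0\le t_j\le M}\Big\{\rho a^3\sum_j\nu_j\ln t_j-\ln Z(t)\Big\}.
\end{equation}
The maximizer $t(\nu)$ is unique (Lemma~\ref{L3}). Define
\begin{equation}\label{yj}
y_j(\nu)=\max\{Y_j(t(\nu)),\ \nu_j/M\}.
\end{equation}

We now move the window through space. A \emph{placement} $\tau$ consists of a translation and a rotation, and $\Lambda_\tau$ is the window in that position. The measure $d\tau$ is $L^{-3}$ times Lebesgue measure times the uniform probability on rotations. Equivalently, $\int F(\tau)\,d\tau$ is the mean of the sum of $F$ over the windows of a randomly rotated and shifted tiling of space.

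The placements that cover a point $x$ have total measure one. We write $\av{\cdot}$ for the average over them. Inside such an average, $j$ is the cell that contains $x$. For a bounded function $f\ge0$, let $\nu^\tau[f]$ be the vector of its averages over the cells of $\Lambda_\tau$. The proposed bridge functional is
\begin{equation}\label{B}
\boxed{\ \mathcal B[h](x)=\av{\ln y_j\big(\nu^\tau[1+h]\big)}-\rho\,(c_{22}*h)(x).\ }
\end{equation}
Apart from its argument, it involves only $a$, $L$, $M$ and the pure solvent. With $B=\mathcal B[h]$, equations \eqref{OZ} for an unknown RDF $f$ become
\begin{equation}\label{fix}
f=f^*,\qquad\text{where}\quad f^*=w\,y[f],\qquad \ln y[f](x)=\av{\ln y_j(\nu^\tau[f])}.
\end{equation}

\subsection{Free energy and iterative algorithm}

A \emph{profile} is a bounded function $f\ge0$ with $f-1\in L^2$ and $\int|v|f<\infty$. Put
\[
\psi(p)=p\ln p-p+1,\qquad \Phi(\nu)=I(\nu)-\rho a^3\sum_j\psi(\nu_j).
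\]
The free energy that belongs to \eqref{B} is
\begin{equation}\label{Om}
\Omega[f]=\rho\int[\psi(f)+vf]\,dx+\int\Phi(\nu^\tau[f])\,d\tau .
\end{equation}
Distributing the first integral over the windows gives $\Omega=\int\Omega_\tau\,d\tau$, where
\begin{equation}\label{Omt}
\Omega_\tau[f]=I(\nu^\tau[f])+\rho\sum_j\int_{\text{cell }j}\Big[f\ln\frac f{\nu_j^\tau[f]}+vf\Big]dx .
\end{equation}
Each term in \eqref{Omt} is convex in $f$, so $\Omega$ is convex.

Starting from $f_0=w$, we obtain $f_{n+1}$ from $f_n$ as follows.
\begin{itemize}
\item Step 1: compute the cell averages $\nu^\tau[f_n]$.
\item Step 2: compute $y_j$ from \eqref{I} and \eqref{yj}.
\item Step 3: compute $f_n^*$ from \eqref{fix}.
\item Step 4: let $f_{n+1}$ minimize $\Omega$ on the segment from $f_n$ to $f_n^*$.
\end{itemize}

\section{Results}

We first state the three main results and then prove them. Constants denoted by $C$ depend only on the solvent state and on $M$, and may change from line to line. They do not depend on $a$, $L$ or the solute.

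\begin{theorem}[Solvability]\label{T1}
For every window and every solute, exactly one profile $\tilde g$ solves the OZ equation with the bridge functional \eqref{B}. It minimizes $\Omega$, and $f_n^*\to\tilde g$ pointwise.
\end{theorem}

By uniqueness, $\tilde g$ is radial when the solute is spherical. Write $\tilde y=y[\tilde g]$, $\tilde B=\mathcal B[\tilde g-1]$ and $\tilde\Delta=\Omega[\tilde g]$.

For a set $A$, let $w_A$ equal $w$ on $A$ and 1 elsewhere. For the ball $A=\{|x|\le K\}$, let $\eta_K$ be the relative entropy $H(P|P^{w_A})$ with both measures restricted to the exterior of $A$. It measures how strongly the solvent outside the ball is disturbed. Finally, put
\[
\omega_w(a)=\sup_{|x'|\le\sqrt3a}\|w(\cdot+x')-w\|_1 .
\]

\begin{theorem}[Error bound]\label{T2}
For any solute and any $K\ge1$, let
\[
\delta=\eta_K+\int_{|x|>K}|v|\,dx+\frac{K^3}L+\big(\omega_w(a)+aK^3\big)\ln\frac1a .
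\]
Then
\[
|\tilde\Delta-\Delta|\le C\delta,\qquad \|\tilde g-g\|_\infty+\|\tilde B-B\|_\infty\le C\sqrt\delta .
\]
\end{theorem}

An LJ sphere with $\sigma_{12}=R$ has $v(x)=V(|x|/R)$, where $V(s)=4\beta\epsilon_{12}(s^{-12}-s^{-6})$. We fix $\epsilon_{12}>0$ with $e^{\beta\epsilon_{12}}<M/2$. The coordination number is $n(r)=\rho\int_{|x|<r}g$, and $\tilde n(r)$ is defined in the same way from $\tilde g$.

\begin{theorem}[Convergence]\label{T3}
Let the solvent be a pure fluid phase, and let $a\to0$ and $L\to\infty$ in any manner.
\begin{enumerate}
\item[(a)] For every solute, $|\tilde\Delta-\Delta|+\|\tilde g-g\|_\infty+\|\tilde B-B\|_\infty\to0$. For LJ spheres this holds uniformly on every range $0<R\le R_1$.
\item[(b)] For LJ spheres and every fixed $s_1>0$,
\[
\sup_{R>0}\ \frac{|\tilde\Delta-\Delta|+\sup_{r\le s_1R}|\tilde n(r)-n(r)|}{(1+R)^3}\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

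In particular, a single window makes the error in the height of the main RDF peak smaller than any prescribed number over the whole range of diameters studied in \cite{SF}.

\subsection{Estimates for the solvent in a field}

Let $A$ be bounded and let $w$ be a weight equal to 1 outside $A$. We will use a state that responds to $w$ inside $A$ but keeps the pure-solvent distribution outside:
\[
P^{w,A}=\frac{\Pi_w}{\E[\Pi_w|X\setminus A]}\,P,\qquad G_A(w)=\E\ln\E[\Pi_w|X\setminus A],\qquad Y^{w,A}(x)=\frac z\rho\,\E_{P^{w,A}}b_x .
\]
Its density is $\rho wY^{w,A}$ in $A$ and $\rho$ outside. For the ball of radius $K$, the definitions give
\begin{equation}\label{eta}
\eta_K=G(w_A)-G_A(w_A).
\end{equation}

The first lemma is a bound of Ruelle type. We prove it by a one-cell argument in the manner of \cite{KPR}.

\begin{lemma}\label{L1}
Let $Q$ be $P^w$ or $P^{w,A}$, and let $N$ be the number of particles in a unit cube. For every $q>0$, $\E_Qe^{qN}\le C_q$, uniformly in $w$, $A$ and the cube.
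\end{lemma}

\begin{proof}
Divide space into cubes of side $d$. For $P^{w,A}$, split each cube into its parts inside and outside $A$. Call the resulting sets pieces. Each piece has at most $D=O(d^{-3})$ neighbours within distance $r_c$. Two particles in one piece have energy at least $E_d$, which grows like $d^{-12}$. Fix $d$ so small that $E_d\ge4JD$.

Take a piece $i$, lying inside $A$ if $Q=P^{w,A}$. Condition on all particles outside it, and let $N'$ of them lie in neighbouring pieces. Placing $n$ particles in the piece costs at least $E_dn(n-1)/2-JnN'$. This is nonnegative when $n\ge1+N'/(2D)$. The conditional partition function is at least 1, so
\[
\E_Q[e^{qN_i}|\text{rest}]\le e^{q+qN'/(2D)}+\exp(zMd^3e^q)\le C_qe^{qN'/(2D)} .
\]
Let $\mu=\sup_i\E_Qe^{qN_i}$, taken over all pieces. Under $P^{w,A}$, the pieces outside $A$ have the moments of $P$. H\"older's inequality therefore gives $\mu\le C_q\mu^{1/2}$. It remains to check that $\mu<\infty$.

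For $P^w$ this follows from the Cauchy-Schwarz inequality, since $\E\Pi_w^2<\infty$. For $P^{w,A}$, let $N'$ now count the outside particles within $r_c$ of $A$. The energy of $n=\sum N_i$ particles in $A$ is at least
\[
\tfrac12(E_d-JD)\sum N_i^2-\tfrac12E_dn-JnN' .
\]
Since $A$ has finitely many pieces, this is nonnegative for $n\ge C_A(1+N')$. As above, the conditional mean of $e^{qn}$ is at most a constant times $e^{qC_AN'}$. This is integrable because $N'$ has its pure-solvent distribution.
\end{proof}

\begin{lemma}\label{L2}
\begin{enumerate}
\item[(a)] $Y^w$ and $Y^{w,A}$ are bounded by $C$ and are $C$-Lipschitz in $x$. The functionals $G$ and $G_A$ are $C$-Lipschitz for the distance $\|w-w'\|_1$.
\item[(b)] $Y^w\ge1/C$, and $|Y^w(x)-Y^{w'}(x)|\le C\|w-w'\|_1$.
\item[(c)] $|Y^w(x)-Y^{w'}(x)|\le C\sqrt{H(P^w|P^{w'})}$. Here both measures may be restricted to any region that contains the ball of radius $r_c$ about $x$.
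\item[(d)] Let $A_1,\dots,A_k$ be disjoint bounded sets, with $w=1$ outside their union. Let $\partial A_i$ be the layer of points of $A_i$ within $r_c$ of its complement. Then
\[
\Big|G(w)-\sum_iG(w_{A_i})\Big|+\sum_i|G(w_{A_i})-G_{A_i}(w_{A_i})|\le C\sum_i|\partial A_i| .
\]
In particular, $\eta_K\le CK^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N$ count the particles within $r_c+1$ of $x$. Then $b_x\le e^{JN}$, and $|b_x-b_{x'}|\le C|x-x'|Ne^{JN}$ for $|x-x'|\le1$. Lemma~\ref{L1} gives the first claim. For $w_\theta=w+\theta(w'-w)$, identity \eqref{GNZ} gives
\begin{equation}\label{der}
\frac d{d\theta}G(w_\theta)=\rho\int Y^{w_\theta}(w'-w)\,dx .
\end{equation}
The same calculation, conditioned on $X\setminus A$, gives this formula for $G_A$ with $Y^{w_\theta,A}$. The second claim follows.

(b) By definition,
\begin{equation}\label{lnY}
\ln Y^w(x)=\ln(z/\rho)+G(we^{-\phi(x-\cdot)})-G(w).
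\end{equation}
Apply (a) with $Me^J$ in place of $M$.

(c) By the Cauchy-Schwarz inequality,
\[
|\E_Qb_x-\E_{Q'}b_x|^2\le2(\E_Qb_x^2+\E_{Q'}b_x^2)\int\big(\sqrt{dQ}-\sqrt{dQ'}\big)^2 .
\]
Lemma~\ref{L1} bounds the moments, and the integral is at most $H(Q|Q')$.

(d) Let $\chi$ be 0 on the layers and 1 elsewhere. When the layers are empty, each core $A_i\setminus\partial A_i$ is isolated. Let $\Xi_i(w)$ be its grand partition function with activity $zw$. Then
\[
G(\chi w)-G(\chi)=\sum_i\ln\frac{\Xi_i(w)}{\Xi_i(1)} .
\]
For a single set $A_i$, the same identity holds both for $G$ and for $G_{A_i}$. By (a), removing $\chi$ changes each of these expressions by at most $C$ times the volume of the layers involved.
\end{proof}

We identify a vector $t$ with the weight that equals $t_j$ on cell $j$ and 1 outside the window. Then $\ln Z(t)=G(t)$ for every placement. By \eqref{der}, $Y_j(t)$ is the average of $Y^t$ over cell $j$. We fix $C_0\ge1$ such that $1/C_0\le Y^w\le C_0$ for all weights.

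\subsection{Solvability of the closure}

\begin{lemma}\label{L3}
The maximizer $t(\nu)$ is unique and continuous in $\nu$, and $\nu_j=t_jy_j$. The function $\Phi$ is $C^1$ on the closed orthant, with $\partial_j\Phi=-\rho a^3\ln y_j$. It is smooth near $\nu=\mathbf1$, where $\Phi$ and $\nabla\Phi$ vanish. On each bounded set, $I(\nu)\ge\kappa|\nu-\mathbf1|^2$ for some $\kappa>0$ that may depend on the window.
\end{lemma}

\begin{proof}
$Z$ is positive and strictly increasing in each variable. Hence a maximizer has $t_j=0$ exactly when $\nu_j=0$. In the remaining variables $\ln t_j$, the function $\ln Z$ is strictly convex, because every vector of occupation numbers has positive probability. The maximizer is therefore unique, and it is characterized by
\begin{equation}\label{KKT}
\nu_j=t_jY_j(t)\ \text{ if }t_j<M,\qquad \nu_j\ge MY_j(t)\ \text{ if }t_j=M .
\end{equation}
These conditions are equivalent to $\nu_j=t_j\max\{Y_j(t),\nu_j/M\}$. This relation is closed and $t$ lies in a compact set, so $t(\nu)$ is continuous.

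In the open orthant $\partial_jI=\rho a^3\ln t_j$, so $\partial_jΦ=\rho a^3\ln(t_j/\nu_j)=-\rho a^3\ln y_j$. This derivative is continuous up to the boundary. So is $I=\rho a^3\sum\nu_j\ln(\nu_j/y_j)-\ln Z(t)$.

At $\nu=\mathbf1$ we have $t=\mathbf1$ and $y_j=1$. The covariance matrix of the $N_j$ is positive definite. By the implicit function theorem, $I$ is smooth near $\mathbf1$ and has a nondegenerate minimum $0$ there. Convexity extends the quadratic lower bound to bounded sets.
\end{proof}

Since $\int|\nu^\tau[f]-\mathbf1|^2d\tau\le a^{-3}\|f-1\|_2^2$, the lemma shows that \eqref{Om} converges absolutely for every profile $f$. It also shows that $\ln y[f]\in L^2\cap L^\infty$, so $f^*$ is a profile.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\mathcal D(f'|f)=\int[f'\ln(f'/f)-f'+f]\,dx$. For profiles $f,f'$, let $f^\alpha=f+\alpha(f'-f)$. Linearizing the second integral of \eqref{Om} gives
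\begin{equation}\label{lin}
\Omega[f^\alpha]-\Omega[f]=\rho\,\mathcal D(f^\alpha|f^*)-\rho\,\mathcal D(f|f^*)+o(\alpha).
\end{equation}
The remainder is uniform when $f-1$ and $f'-1$ are bounded in $L^2\cap L^\infty$. Indeed, on bounded sets,
\[
|\nabla\Phi(\nu+\alpha(\nu'-\nu))-\nabla\Phi(\nu)|\le o(1)\,\big(|\nu-\mathbf1|+|\nu'-\mathbf1|\big)\qquad(\alpha\to0).
\]
This follows from smoothness when both points are near $\mathbf1$, and from uniform continuity otherwise.

\emph{Existence.} Let $\Gamma=MC_0$. If $f\le\Gamma$, then \eqref{yj} gives $1/C_0\le y[f]\le C_0$, so $f^*\le\Gamma$. Thus all iterates are at most $\Gamma$. For such profiles,
\[
\int_{\text{cell }j}f\ln(f/\nu_j)\ge\frac1{2\Gamma}\int_{\text{cell }j}(f-\nu_j)^2 .
\]
Together with \eqref{Omt} and Lemma~\ref{L3}, this gives
\[
\Omega[f]\ge\kappa'\|f-1\|_2^2-\rho\Gamma\int\max(-v,0),\qquad\kappa'>0 .
\]
Hence the decreasing sequence $\Omega[f_n]$ converges, and $f_n-1$ is bounded in $L^2$.

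Take $f=f_n$ and $f'=f_n^*$ in \eqref{lin}. Convexity of $\mathcal D$ and Step 4 give, for every $\alpha\in(0,1]$,
\[
\Omega[f_{n+1}]\le\Omega[f_n]-\alpha\rho\,\mathcal D(f_n|f_n^*)+o(\alpha).
\]
Let $n\to\infty$ and then $\alpha\to0$. We find $\|f_n-f_n^*\|_2^2\le2\Gamma\,\mathcal D(f_n|f_n^*)\to0$.

Every subsequence has a further subsequence along which $f_n-1$ converges weakly in $L^2$, say to $\tilde g-1$. All cell averages then converge, so $f_n^*\to\tilde g^*$ pointwise and boundedly. Therefore $\tilde g=\tilde g^*$.

\emph{Minimality.} If $f=f^*$, then \eqref{lin} gives $\Omega[f^\alpha]\ge\Omega[f]+o(\alpha)$. By convexity, $\Omega[f']\ge\Omega[f]$ for every profile $f'$.

\emph{Uniqueness.} Let $f,f'$ be solutions with cell averages $\nu,\nu'$. Both vanish exactly where $w$ does. Both minimize $\Omega$, so for almost every $\tau$ each convex term of \eqref{Omt} is affine on the segment between them. For $I$, this means that the maximizer at the midpoint is also a maximizer at both ends, so $t(\nu)=t(\nu')$. For the entropy term, equality in the log-sum inequality means that $f'=(\nu_j'/\nu_j)f$ on each cell with $\nu_j>0$.

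Suppose that $U=\{f\ne f'\}$ has positive measure, and put $\mu=\operatorname{ess\,sup}_Uf>0$. For almost every $x\in U$ and almost every placement covering $x$, the cell of $x$ has $\nu_j\ne\nu_j'$. In that cell $f$ vanishes outside $U$, so $\nu_j\le\mu$. Also $t_j=M$ by \eqref{KKT}, so $y_j=\nu_j/M\le\mu/M$. Hence $f(x)\le w(x)\mu/M\le\mu/2$ almost everywhere on $U$, a contradiction.

Uniqueness implies that the whole sequence $f_n^*$ converges.
\end{proof}

\subsection{Accuracy of the closure}

The proof compares a lower and an upper bound for $\tilde\Delta$. Their difference controls a relative entropy in each window, which in turn controls the cavity function at each point.

\begin{proof}[Proof of Theorem \ref{T2}]
Assume $\delta<\infty$ and let $A=\{|x|\le K\}$.

\emph{1. Cutting the ball.} A random tiling divides $A$ into pieces $A_i=A\cap\Lambda_i$. Put $\Sigma=0$ if there is one piece, and $\Sigma=\sum|\partial A_i|$ otherwise.

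A point of a layer lies within $r_c$ of the sphere or of a face of the tiling. Points of the first kind have volume at most $CK^2$. They count only when $A$ is cut, which has probability at most $6K/L$. A given point is of the second kind with probability at most $6r_c/L$. Thus the mean of $\Sigma$ is at most $CK^3/L$.

Let $w^\tau$ be the weight that equals the cell averages of $w$ in $\Lambda_\tau$ and 1 outside. Two points of a cell are at most $\sqrt3a$ apart, so
\begin{equation}\label{coarse}
\int\|w^\tau-w_{A\cap\Lambda_\tau}\|_1\,d\tau\le\omega_w(a)+\|w-w_A\|_1\le C\delta .
\end{equation}
Parts (a) and (d) of Lemma~\ref{L2} now give
\begin{equation}\label{add}
\Big|\int G(w^\tau)\,d\tau+\Delta\Big|\le C\delta .
\end{equation}

\emph{2. Lower bound.} For a placement $\tau$, let $\nu=\nu^\tau[\tilde g]$, $t=t^\tau=t(\nu)$ and $H_\tau=H(P^{t}|P^{w^\tau})$. The log-sum inequality gives
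\[
\int_{\text{cell }j}\tilde g\ln\frac{\tilde g}{\nu_jw}\ge-a^3\nu_j\ln w_j^\tau .
\]
Therefore
\[
\Omega_\tau[\tilde g]+G(w^\tau)\ge\rho a^3\sum_j\nu_j\ln\frac{t_j}{w_j^\tau}-G(t)+G(w^\tau).
\]
Cells with $\nu_j=0$ contribute nothing to the sum. If $\nu_j$ is replaced by $t_jY_j(t)$, the right side becomes $H_\tau$. By \eqref{KKT}, this replacement affects only cells with $t_j=M$. There it decreases $\nu_j$, and the logarithm is positive. So $\Omega_\tau[\tilde g]+G(w^\tau)\ge H_\tau$, and \eqref{add} gives
\begin{equation}\label{low}
\tilde\Delta\ge\Delta-C\delta+\int H_\tau\,d\tau .
\end{equation}

\emph{3. Upper bound.} Let $\rho f$ be the density of $P^{w_A,A}$. Then $f$ is a profile, and $f=1$ outside $A$. The relative entropy of this state with respect to $P$ is
\[
H^\circ=-\rho\int_Avf-G_A(w_A).
\]
For any weight $t$ equal to 1 outside a bounded set, the Gibbs variational inequality gives
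\begin{equation}\label{gibbs}
\rho\int f\ln t-G(t)\le H^\circ .
\end{equation}

Fix a tiling. Let $I_i$ and $t^i$ be the value and the maximizer of \eqref{I} for the cell averages of $f$ in $\Lambda_i$. We claim that
\begin{equation}\label{sumI}
\sum_iI_i\le H^\circ+C\Sigma .
\end{equation}
Windows that miss $A$ have $I_i=0$. If $A$ lies in one window, the claim is \eqref{gibbs}. Otherwise, condition on $X\setminus A_i$ and apply Jensen's inequality:
\[
G(t^i)\ge G_{A_i}(t^i_{A_i})+\rho\int_{\Lambda_i\setminus A}\ln t^i .
\]
Since $f=1$ outside $A$, the last integral cancels in $I_i$, and
\[
I_i\le\rho\int_{A_i}f\ln t^i-G_{A_i}(t^i_{A_i}).
\]
Let $t$ equal $t^i$ on each $A_i$ and 1 outside $A$. Lemma~\ref{L2}(d) gives $\sum_iG_{A_i}(t^i_{A_i})\ge G(t)-C\Sigma$. Now \eqref{gibbs} proves \eqref{sumI}.

The entropy terms of \eqref{Omt} integrate to $\rho\int\av{\psi(f(x))-\psi(\nu_j^\tau[f])}dx$. The integrand vanishes for $|x|>K+1$. For $p,p'\in[0,C]$, integrating $\psi'=\ln$ separately below and above $a$ gives
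\[
|\psi(p)-\psi(p')|\le C(|p-p'|+a)\ln(1/a).
\]
Lemma~\ref{L2}(a) gives $\omega_f(a)\le C(\omega_w(a)+aK^3)$, including the jump of $f$ at the sphere. So the entropy terms contribute at most $C\delta$. Averaging \eqref{sumI} over tilings and using \eqref{eta}, we obtain
\[
\tilde\Delta\le\Omega[f]\le-G_A(w_A)+C\delta\le\Delta+C\delta .
\]
With \eqref{low}, this proves the free energy estimate and also
\begin{equation}\label{H}
\int H_\tau\,d\tau\le C\delta .
\end{equation}

\emph{4. The cavity function in the windows.} Both $y$ and $\tilde y$ lie in $[1/C_0,C_0]$, so we may assume that $\delta$ is small. In particular $K\le L$. Fix $x$. For each placement covering $x$, compare the successive members of the list
\[
Y_j(t^\tau),\quad Y^{t^\tau}(x),\quad Y^{w^\tau}(x),\quad Y^{w_{A\cap\Lambda_\tau}}(x),\quad Y^{w_A}(x),\quad y(x).
\]
The first difference is at most $Ca$ by Lemma~\ref{L2}(a). The second has average at most $C\sqrt\delta$, by Lemma~\ref{L2}(c), \eqref{H} and the Cauchy-Schwarz inequality. The third and fifth have averages at most $C\delta$, by Lemma~\ref{L2}(b) and \eqref{coarse}.

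The fourth difference vanishes if the window contains $A$. Placements that meet $A$ without containing it have measure at most $CK/L$. There remain the placements that cover $x$ and miss $A$. If $|x|\le K+r_c$, these also have measure at most $CK/L$. If $|x|>K+r_c$, the difference equals $|Y^1(x)-Y^{w_A}(x)|$, which is at most $C\sqrt{\eta_K}$ by Lemma~\ref{L2}(c). Altogether,
\begin{equation}\label{Yj}
\av{\big|\ln Y_j(t^\tau)-\ln y(x)\big|}\le C\sqrt\delta\qquad\text{for every }x .
\end{equation}

\emph{5. The maximum in \eqref{yj}.} Since $y_j\ge Y_j$, estimate \eqref{Yj} gives $\ln(\tilde y/y)\ge-C\sqrt\delta$. For the other direction put $\mu=\sup\ln(\tilde y/y)$, which is finite. Because $w\le M/2$ and $\ln y$ is Lipschitz, every cell containing $x$ has $\nu_j/M\le\frac12e^{\mu+Ca}y(x)$. Inserting this and \eqref{Yj} into \eqref{fix} gives
\[
\mu\le C\sqrt\delta+\max(0,\mu-\ln2).
\]
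Once $C\sqrt\delta<\ln2$, this forces $\mu\le C\sqrt\delta$. Thus $\|\ln\tilde y-\ln y\|_\infty\le C\sqrt\delta$. The theorem follows from
\[
\tilde g-g=w(\tilde y-y),\qquad \tilde B-B=\ln(\tilde y/y)-\rho\,c_{22}*(\tilde g-g).\qedhere
\]
\end{proof}

\subsection{Dependence on the solute diameter}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) We first show that $\eta_K\to0$. Suppose that $w=1$ for $|x|>K_0$. For $K\ge K_0$, let $F_K$ be the conditional mean of $\Pi_w$ given the particles outside the ball of radius $K$. This is a reverse martingale. The phase is pure, so $F_K\to\E\Pi_w$ in $L^1$.

The variable $\ln F_{K_0}$ is integrable by Lemma~\ref{L2}(a). By Jensen's inequality, $\ln F_K$ lies between the conditional mean of $\ln F_{K_0}$ and $F_K$. It is therefore uniformly integrable, and
\[
\eta_K=\ln\E\Pi_w-\E\ln F_K\to0 .
\]
By \eqref{eta} and Lemma~\ref{L2}(a), $\eta_K$ is $L^1$-Lipschitz in $w$, uniformly in $K$. So $\eta_K\to0$ for every solute, uniformly on sets of solutes for which $w-1$ ranges over a compact subset of $L^1$.

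Also $\omega_w(a)\to0$, by continuity of translations in $L^1$. In Theorem~\ref{T2}, first let $a\to0$ and $L\to\infty$, and then let $K\to\infty$. This proves the claim for a fixed solute.

For LJ spheres, scaling gives
\begin{equation}\label{LJ}
\omega_w(a)\le CaR^2,\qquad\int_{|x|>K}|v|\le CR^6/K^3\quad(K\ge R).
\end{equation}
The functions $w-1$ with $0\le R\le R_1$, where $w=1$ at $R=0$, form a compact set in $L^1$. This gives the uniform statement.

(b) By (a), it suffices to consider sequences with $R\to\infty$, $a\to0$ and $L\to\infty$. Take $K=\lambda R$ with $\lambda\ge\max(1,s_1)$. From \eqref{LJ} and $\eta_K\le CK^2$,
\begin{equation}\label{big}
\frac\delta{R^3}\le C\Big(\frac{\lambda^2}R+\frac1{\lambda^3}+\frac{\lambda^3}L+\lambda^3a\ln\frac1a\Big).
\end{equation}
Since $\lambda$ is arbitrary, $(\tilde\Delta-\Delta)/R^3\to0$.

For the coordination numbers, fix $s\le s_1$ and add a constant $\theta$ to $v$ on the ball $|x|<sR$. For small $|\theta|$ the result is still a solute, and \eqref{big} still holds. Denote its free energies by $\Delta(\theta)$ and $\tilde\Delta(\theta)$.

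Let $G_\ell(t)$ be the value of $G$ for the weight that equals a constant $t$ on a cube of side $\ell$ and 1 elsewhere. For integers $k,\ell$, Lemma~\ref{L2}(d) gives $|G_{k\ell}/(k\ell)^3-G_\ell/\ell^3|\le C/\ell$. Hence $p(t)=\lim G_\ell(t)/\ell^3$ exists along the integers, and by Lemma~\ref{L2}(a) along the reals. The function $p$ is Lipschitz in $t$ and convex in $\ln t$, with $p(1)=0$. For every weight $W$,
\begin{equation}\label{LDA}
R^{-3}G(W(\cdot/R))\to\int p(W(x))\,dx .
\end{equation}
Indeed, Lemma~\ref{L2}(d) proves this when $W-1$ is a step function on finitely many cubes. Both sides are $L^1$-Lipschitz in $W$, uniformly in $R$, so the general case follows. This is the familiar local density limit (see \cite{JLM} and the references there).

Take $W(x)=e^{-V(|x|)}$. By \eqref{big} and \eqref{LDA}, both $\Delta(\theta)/R^3$ and $\tilde\Delta(\theta)/R^3$ tend to
\[
F(\theta)=-\int_{|x|<s}p(We^{-\theta})\,dx-\int_{|x|\ge s}p(W)\,dx .
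\]
The function $p$ is differentiable outside a countable set, and each level set of $W$ has zero volume. By dominated convergence, $F'(0)=\int_{|x|<s}Wp'(W)\,dx$ exists. This remains true if the isotherm contains phase transitions.

Jensen's inequality and the minimality of $\tilde g$ give, respectively,
\[
\Delta(\theta)\le\Delta(0)+\theta\,n(sR),\qquad\tilde\Delta(\theta)\le\tilde\Delta(0)+\theta\,\tilde n(sR).
\]
Divide by $R^3$, pass to the limit, and let $\theta\to0$ from both sides. Both $n(sR)/R^3$ and $\tilde n(sR)/R^3$ tend to $F'(0)$. They are monotone in $s$ and their limit is continuous in $s$. The convergence is therefore uniform on $[0,s_1]$.
\end{proof}

The same estimates determine how the exact bridge function behaves for large solutes. The limiting value below is the one suggested by the local density approximation.

\begin{proposition}
There is a constant $C$ such that $|B(x)|\le C$ for all solutes and all $x$. For LJ spheres and every $s>0$,
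\[
\limsup_{R\to\infty}|B(sR)-B_\infty|\le Ce^{-V(s)},\qquad B_\infty=\ln\frac z\rho+1-\frac1{S(0)} .
\]
\end{proposition}

\begin{proof}
Since $\rho\hat c_{22}(0)=1-1/S(0)$, we have $B-B_\infty=\ln y-\ln(z/\rho)-\rho\,c_{22}*g$. By \eqref{lnY}, Lemma~\ref{L2}(a) and $g\le C_0w$,
\[
|B-B_\infty|\le C\,\big(|e^{-\phi}-1|+|c_{22}|\big)*w .
\]
The kernel is integrable and $w\le M$, which proves the first claim. If $|x|=sR$, then $w(x-x')\to e^{-V(s)}$ for each fixed $x'$. Dominated convergence proves the second claim.
\end{proof}

At the distance $r_0$ used in \eqref{SF}, $e^{-V}=e^{-13.8}$. For large solutes the exact value $B(r_0)$ thus stays within about $Ce^{-13.8}$ of $B_\infty$, which depends only on the excess chemical potential and the compressibility of the solvent. Formula \eqref{SF} gives $-\exp(1.1754\,\sigma_{11}/\sigma_{22})$ instead. Its error is unbounded if it is used beyond the range for which it was proposed.

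\section{Conclusions}

We have constructed the bridge functional \eqref{B} from the cell occupation statistics of the pure solvent. It derives from a convex free energy. The OZ equation with this closure has exactly one solution, and a damped Picard iteration converges to it.

In any pure fluid phase, the errors in the RDF and in the bridge function can be made arbitrarily small on any bounded range of diameters, with no simulation of a solute. For the free energy and the coordination numbers, scaled by the solute volume, one window serves all diameters at once. No low-density or slow-variation condition is needed.

The results have three limitations. First, convergence assumes a pure fluid phase. This is the usual physical premise of liquid-state theory, but we do not prove it at any particular liquid state point. Second, pointwise convergence of the RDF is proved to be uniform only on bounded ranges of diameters. Third, we have not evaluated the constants, and the cost of sampling $Z$ grows quickly with the window. We therefore make no claim that a small window outperforms fitted or learned functionals at equal cost.

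\end{document}
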